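\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\w}{\omega}
\newcommand{\wb}{\overline{\omega}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Taylor's Classification of Cyclotomic Matrices over Imaginary Quadratic Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Taylor extended the McKee--Smyth classification of matrices with spectrum in $[-2,2]$ from $\Z$ to $\mathcal{O}_{\Q(\sqrt d)}$, for $d=-2,-7,-11,-15$. We give a short proof of this extension that needs no computer search and no excluded subgraphs. A dilation argument enlarges any such matrix $A$ until certain rows of $A^2-4I$ vanish, and the resulting linear equations then determine the matrix.
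\end{abstract}

\section{Introduction}

The \emph{Mahler measure} of a monic polynomial in $\Z[z]$ is the product of the moduli of its roots outside the unit circle. Lehmer's problem \cite{Lehmer} is to decide whether $1$ is a limit of Mahler measures greater than $1$. An $n\times n$ Hermitian matrix $A$ over $\Z$, or over an imaginary quadratic ring of integers, gives the integer polynomial $z^n\chi_A(z+1/z)$. This has measure $1$ exactly when the spectrum of $A$ lies in $[-2,2]$, and $A$ is then called \emph{cyclotomic}.

McKee and Smyth \cite{McSm} found all cyclotomic matrices over $\Z$. Building on their list, Taylor \cite{Taylor} did the same over $\mathcal{O}_{\Q(\sqrt d)}$ for $d\in\{-2,-7,-11,-15\}$, and went on to settle Lehmer's problem for matrices over these rings \cite{Taylor2}. His classification obtains the sporadic examples, together with a stock of excluded subgraphs, from a growing algorithm. It then uses four Gram vector constructions, each supported by further testing, to show that maximal examples satisfy $A^2=4I$. Three more arguments give the shapes of the infinite families, their entries, and the existence of maximal extensions. Greaves \cite{Greaves} treated $d=-1,-3$, also by excluded subgraphs and Gram vectors, and indicated how to adapt that proof to other quadratic rings.

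Here we prove Taylor's results, Theorems \ref{d2}--\ref{contained} below, by hand. The first step is to view $A$ as a corner of an operator $T$ on $\C^{2n}$ with $T^2=4I$, and to enlarge the standard basis to an orthonormal set, as large as possible, on which $T$ has an indecomposable matrix with entries in the ring. In this matrix every row containing an entry other than $0,\pm1$ has length $2$ (Proposition \ref{dilation}). The second step uses the fact that a row $Av$ of length $2$ satisfies $A^2v=4v$, which lets us solve for the neighbouring rows. The classification and the existence of maximal extensions come out together.

Several ingredients are borrowed. The operator $T$ is twice the unitary dilation of $A/2$ due to Halmos \cite{Halmos}. The plans of adding vertices to raise degrees, and of following a chain of pairs of vertices, are Taylor's. Indeed the vertices we add are essentially those that he constructs in four special configurations; the dilation removes all hypotheses on the surrounding graph, and shows that the process stops. Greaves and Stani\'c \cite[Section 5]{GrSt} also extend signed graphs towards ones with $A^2=\lambda^2I$, when $\lambda^2I-A^2$ has small rank. Arguing from the orthogonality of rows is standard for weighing matrices; see for example \cite{BKR}.

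Like Taylor, we quote the classification over $\Z$, to which his statements refer. It is used only in the last paragraph of the proof, and only for matrices with all entries in $\{0,\pm1\}$.

\section{Cyclotomic Matrices and their Graphs}

Fix $d\in\{-2,-7,-11,-15\}$ and let $R=\mathcal{O}_{\Q(\sqrt d)}$. Write $\cL_j=\{x\in R: x\overline x=j\}$ and $\cL=\{0\}\cup\cL_1\cup\dots\cup\cL_4$. Up to sign and complex conjugation, $\cL$ consists of $0,1,2$ and the following non-real numbers.
\begin{equation}\label{table}
\begin{array}{c|ccc}
d & \w\in\cL_2 & \theta\in\cL_3 & \tau\in\cL_4\\ \hline
-2 & \sqrt{-2} & 1+\sqrt{-2} & \text{none}\\
-7 & (1+\sqrt{-7})/2 & \text{none} & (3+\sqrt{-7})/2\\
-11 & \text{none} & (1+\sqrt{-11})/2 & \text{none}\\
-15 & \text{none} & \text{none} & (1+\sqrt{-15})/2
\end{array}
\end{equation}

We regard a Hermitian $R$-matrix $A$ as a graph $G$ on its index set. The vertex $v$ carries the \emph{charge} $A_{vv}\in\Z$. Distinct vertices $u,v$ with $A_{uv}\ne0$ are joined by an edge with \emph{label} $A_{uv}$ and \emph{weight} $|A_{uv}|^2$. Call the edge \emph{heavy} if its weight is at least $2$, that is, if its label is not $\pm1$. Subgraphs are always induced, so they correspond to principal submatrices. A connected cyclotomic graph is \emph{maximal} if no larger connected cyclotomic graph contains it.

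\emph{Switching} at $v$ multiplies row $v$ and column $v$ by $-1$. Two graphs are \emph{equivalent} if they are related by switching, permuting vertices, and replacing $A$ by $-A$ or $\overline A$. These operations preserve the properties of being cyclotomic and of being maximal.

We take the vertices as an orthonormal basis of $\C^n$, with inner product linear in the first variable, and write $Au$ for row $u$ of $A$:
\[ Au=\sum_v A_{uv}\,v,\qquad A_{uv}=\ip{Au}{v}. \]
Extended linearly, this makes $A$ a self-adjoint operator, and $G$ is cyclotomic if and only if $\|A\|\le2$. The (weighted) \emph{degree} of $v$ is $\|Av\|^2=\sum_u|A_{vu}|^2$. A \emph{signed vertex} is a vector $\pm v$; these are the only unit vectors with coordinates in $R$.

\begin{lemma}\label{basic}
Let $G$ be a connected cyclotomic graph.
\begin{itemize}
\item[(a)] Every vertex $v$ has degree at most $4$. If its degree is $4$, then $A^2v=4v$.
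\item[(b)] A non-empty subgraph whose matrix $B$ satisfies $B^2=4I$ is the whole of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $4I-A^2$ is positive semidefinite, so $\ip{(4I-A^2)v}{v}=4-\|Av\|^2$ is non-negative, and vanishes only if $(4I-A^2)v=0$. In (b), each vertex of the subgraph already has degree $4$ there, so has no neighbour outside it.
\end{proof}

By (a), a connected cyclotomic graph other than the $1\times1$ matrices $(\pm2)$ has its labels in $\cL$ and its charges in $\{0,\pm1\}$. A graph with such labels and charges is an \emph{$\cL$-graph}. An $\cL$-graph with no heavy edge is a \emph{charged signed graph}, and for these we have the following result.

\begin{theorem}[\cite{McSm}, Theorems 1 and 2 and the remark after them]\label{McSmThm}
Up to equivalence, the graphs that are maximal among connected cyclotomic charged signed graphs are the graphs $S_7$, $S_8$, $S_8'$, $S_{14}$, $S_{16}$, $T_{2k}$ $(k\ge3)$, $C_{2k}^{++}$ and $C_{2k}^{+-}$ $(k\ge2)$ of \cite{McSm}. Each satisfies $A^2=4I$, and any connected cyclotomic charged signed graph is a subgraph of a maximal one.
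\end{theorem}

\section{Maximal Connected Cyclotomic $\cL$-graphs}

We keep Taylor's names for the maximal graphs, but give them by formulae. Put
\[
E(c,\alpha)=\begin{pmatrix}c&\alpha\\ \overline\alpha&-c\end{pmatrix},\qquad
\Delta(X)=\begin{pmatrix}X&I\\ I&-X\end{pmatrix},\qquad
K=\begin{pmatrix}0&1&1\\1&0&-1\\1&-1&0\end{pmatrix}.
\]
(The doubling $\Delta$ is familiar from signed hypercubes \cite{Huang}.) Whenever (\ref{table}) provides the label in question, define
\[
\begin{array}{lll}
S_2=E(0,2), & S_2^*=E(0,\tau), & S_2'=E(1,\theta),\\[3pt]
S_4'=\Delta(E(0,\theta)), & S_4=\Delta(E(1,\w)), & S_8^*=\Delta(\Delta(E(0,\w))).
\end{array}
\]
There are two more sporadic graphs, for $d=-2$ and $d=-7$ respectively:
\[
S_4^*=\begin{pmatrix}0&\w&1&1\\-\w&0&-1&1\\1&-1&0&-\w\\1&1&\w&0\end{pmatrix},\qquad
S_6^\dag=\begin{pmatrix}0&\w I+K\\ \wb I+K&0\end{pmatrix}.
\]

For the infinite families let $d\in\{-2,-7\}$ and $m\ge1$. Take vertices $x,a_1,b_1,\dots,a_m,b_m$, as in Fig.~\ref{chainfig}, with rows
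\begin{equation}\label{rows}
Ax=\wb(a_1+b_1),\qquad Aa_i=\ell_i+r_i,\qquad Ab_i=\ell_i-r_i\qquad(1\le i\le m),
\end{equation}
where
\[ \ell_1=\w x,\qquad \ell_{i+1}=a_i-b_i,\qquad r_i=a_{i+1}+b_{i+1}\qquad(1\le i<m). \]
It remains to choose $r_m$. We name four choices, the first two of which use one further vertex $y$:
\[
\begin{array}{lll}
T^4_{2m+2}: & r_m=\w y, & Ay=\wb(a_m-b_m);\\[3pt]
T^{4\prime}_{2m+2}: & r_m=\wb y, & Ay=\w(a_m-b_m);\\[3pt]
C^{2+}_{2m}: & r_m=a_m-b_m;\\[3pt]
\text{a \emph{chain}}: & r_m=0.
\end{array}
\]
Thus a chain is $T^4_{2m+2}$ with $y$ deleted. When $d=-2$, switching at $y$ turns $T^{4\prime}_{2m+2}$ into $T^4_{2m+2}$.\footnote{To compare with the figures of \cite{Taylor}: take the vertices of his $S_8^*$ in the order $1,4,2,3,5,8,6,7$; take those of his $S_6^\dag$ in the order $2,4,6,3,5,1$ and switch at $5$; read his $C_{2k}^{2+}$ from right to left and switch along its lower row. The other graphs agree as drawn.}

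\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3,vx/.style={circle,fill=black,inner sep=2pt}]
\node[vx,label=left:{$x$}] (x) at (0.2,0.5) {};
\node[vx,label=above:{$a_1$}] (a1) at (1,1) {};
\node[vx,label=below:{$b_1$}] (b1) at (1,0) {};
\node[vx,label=above:{$a_2$}] (a2) at (2,1) {};
\node[vx,label=below:{$b_2$}] (b2) at (2,0) {};
\node at (2.6,0.5) {$\cdots$};
\node[vx,label=above:{$a_{m-1}$}] (a3) at (3.2,1) {};
\node[vx,label=below:{$b_{m-1}$}] (b3) at (3.2,0) {};
\node[vx,label=above:{$a_m$}] (a4) at (4.2,1) {};
\node[vx,label=below:{$b_m$}] (b4) at (4.2,0) {};
\draw[double,thick] (a1) -- (x) (b1) -- (x);
\draw (a1) -- (a2) (a1) -- (b2) (a3) -- (a4) (a3) -- (b4);
\draw[dotted,thick] (b1) -- (a2) (b1) -- (b2) (b3) -- (a4) (b3) -- (b4);
\end{tikzpicture}
\caption{A chain. Solid and dotted edges have labels $1$ and $-1$, and $A_{a_1x}=A_{b_1x}=\w$.}
\label{chainfig}
\end{figure}

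\begin{lemma}\label{square}
Apart from the chains, all these graphs satisfy $A^2=4I$. They are therefore cyclotomic and maximal.
\end{lemma}

\begin{proof}
We have $E(c,\alpha)^2=(c^2+|\alpha|^2)I$, and $X^2=\nu I$ implies $\Delta(X)^2=(\nu+1)I$. The rows of $S_4^*$ are orthogonal because $\wb=-\w$ when $d=-2$. For $S_6^\dag$, use $\w+\wb=1$ and $K^2+K=2I$.

In the infinite families, $A/2$ interchanges $a_i+b_i$ with $\ell_i$ for each $i$, and interchanges $a_m-b_m$ with $r_m$. These vectors span the whole space, so $A^2=4I$. Maximality follows from Lemma \ref{basic}(b).
\end{proof}

We can now state Taylor's results. In the first four, $G$ is a maximal connected cyclotomic $\cL$-graph that is not equivalent to a graph of Theorem \ref{McSmThm}.

\begin{theorem}[$d=-2$]\label{d2}
Up to equivalence, $G$ is one of $S_2$, $S_2'$, $S_4$, $S_4'$, $S_4^*$, $S_8^*$, $T^4_{2k}$ $(k\ge2)$ and $C^{2+}_{2k}$ $(k\ge1)$.
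\end{theorem}

\begin{theorem}[$d=-7$]\label{d7}
Up to equivalence, $G$ is one of $S_2$, $S_2^*$, $S_4$, $S_6^\dag$, $S_8^*$, $T^4_{2k}$ $(k\ge2)$, $T^{4\prime}_{2k}$ $(k\ge2)$ and $C^{2+}_{2k}$ $(k\ge1)$.
\end{theorem}

\begin{theorem}[$d=-11$]\label{d11}
Up to equivalence, $G$ is one of $S_2$, $S_2'$ and $S_4'$.
\end{theorem}

\begin{theorem}[$d=-15$]\label{d15}
Up to equivalence, $G$ is $S_2$ or $S_2^*$.
\end{theorem}

\begin{theorem}\label{contained}
For each of the four values of $d$, any connected cyclotomic $\cL$-graph is a subgraph of a maximal one, all of whose eigenvalues are $\pm2$.
\end{theorem}

\section{Full $\cL$-graphs}

\begin{definition}
A connected cyclotomic $\cL$-graph is \emph{full} if no vertex has degree $3$ and both ends of every heavy edge have degree $4$.
\end{definition}

\begin{proposition}\label{dilation}
A connected cyclotomic $\cL$-graph $G$ on $n$ vertices is contained in a full one on at most $2n$ vertices.
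\end{proposition}

\begin{proof}
Let $S$ be the positive semidefinite square root of $4I-A^2$. It commutes with $A$, so the self-adjoint operator
\[ T=\begin{pmatrix}A&S\\S&-A\end{pmatrix} \]
on $\C^n\oplus\C^n$ satisfies $T^2=4I$. Call an orthonormal set $U\subset\C^{2n}$ \emph{admissible} if the matrix $(\ip{Tu}{u'})_{u,u'\in U}$ has entries in $R$ and its graph is connected. This graph is cyclotomic, since a compression of $T$ has norm at most $2$. The vertices of $G$, placed in the first summand, form an admissible set with graph $G$. Let $U$ be a largest admissible set containing them; of course $|U|\le2n$.

Suppose that the graph of $U$ is not full. Then some $v\in U$ either has degree $3$, in which case put $\lambda=1$, or has a row whose only non-zero entry is some $\lambda\in\cL_2$. In both cases $v$ has degree $4-|\lambda|^2$, and $\lambda$ divides both $4$ and every entry of row $v$. Since $\|Tv\|^2=4$, the component of $Tv$ orthogonal to $U$ has length $|\lambda|$. Hence
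\[ Tv=\lambda(g+w), \]
where $g$ is an $R$-linear combination of $U$ and $w$ is a unit vector orthogonal to $U$. Applying $T$ gives
\[ Tw=(4/\lambda)v-Tg. \]
This shows first that $\ip{Tw}{u}\in R$ for all $u\in U$, and then that $\ip{Tw}{w}=-\ip{g}{Tw}\in R$. Also $\ip{Tv}{w}=\lambda\neq0$. So $U\cup\{w\}$ is admissible, contrary to the choice of $U$.
\end{proof}

The next two sections find all full graphs that have a heavy edge. Either the heavy edges are pairwise disjoint, or two of them meet.

\section{The Sporadic $\cL$-graphs}

\begin{proposition}\label{sporadic}
Let $G$ be a full graph with at least one heavy edge, in which no two heavy edges meet. Then $G$ is equivalent to one of $S_2$, $S_2^*$, $S_2'$, $S_4'$, $S_4$, $S_8^*$, or to $S_4^*$ with $d=-2$, or to $S_6^\dag$ with $d=-7$.
\end{proposition}

\begin{proof}
By Lemmas \ref{basic}(b) and \ref{square}, it is enough to find one of these as a subgraph, up to equivalence. If $uv$ is a heavy edge, then
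\begin{equation}\label{uv}
Au=\alpha v+p,\qquad Av=\overline\alpha u+q,
\end{equation}
where $p\perp v$, $q\perp u$, and each of $p,q$ has exactly $4-|\alpha|^2$ non-zero coordinates, all $\pm1$. By Lemma \ref{basic}(a),
\[ 0=\ip{A^2u}{v}=\ip{Au}{Av}=\alpha(A_{uu}+A_{vv})+\ip pq. \]
Either $\alpha$ is not real, or $\alpha=\pm2$ and $p=q=0$. In both cases
\[ A_{vv}=-A_{uu},\qquad \ip pq=0. \]
So $u,v$ induce $E=E(c,\alpha)$ for some $c$. Choose the heavy edge for which $\nu=c^2+|\alpha|^2\in\{2,3,4\}$ is largest. By interchanging $u$ and $v$ we may take $c\in\{0,1\}$, and by switching and conjugating we may take $\alpha\in\{2,\tau,\theta,\w\}$.

\medskip\noindent\emph{Case $\nu=4$.} Here $E$ is $S_2$, $S_2^*$ or $S_2'$.

\medskip\noindent\emph{Case $\nu=3$.} Here $p=cu\pm u'$ and $q=-cv\pm v'$ for vertices $u',v'\notin\{u,v\}$, which are distinct because $\ip pq=0$. After switching, $u,v,u',v'$ induce $\left(\begin{smallmatrix}E&I\\I&Z\end{smallmatrix}\right)$ for some $Z$. As $u,v$ have no other neighbours, the block of $A^2$ with rows $u,v$ and columns $u',v'$ is $E+Z$. It vanishes by Lemma \ref{basic}(a), so the subgraph is $\Delta(E)$, which is $S_4'$ or $S_4$.

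\medskip\noindent\emph{Case $\nu=2$.} Now $\alpha=\w$, and every heavy edge has weight $2$ and uncharged ends. Applying $A$ to (\ref{uv}) gives
\begin{equation}\label{pq}
Ap=2u-\w q,\qquad Aq=2v-\wb p.
\end{equation}
Switch so that $p=p_1+p_2$ for vertices $p_1,p_2$. Since $\ip pq=0$, the supports of $p$ and $q$ are equal or disjoint.

If they are equal, number the $p_i$ so that $q=p_2-p_1$. Then (\ref{pq}) gives
\[ A_{p_1p_1}+A_{p_2p_1}=\w,\qquad A_{p_1p_2}+A_{p_2p_2}=-\w. \]
The edge $p_1p_2$ has a non-real label, so it is heavy and its ends are uncharged. Thus $A_{p_2p_1}=\w$ and $A_{p_1p_2}=-\w$. This forces $d=-2$, and $u,v,p_1,p_2$ induce $S_4^*$.

If they are disjoint, switch so that $q=q_1+q_2$, where $u,v,p_1,p_2,q_1,q_2$ are six distinct vertices. By (\ref{pq}) we have $A_{p_1q_j}+A_{p_2q_j}=-\w$, so each $q_j$ is joined to some $p_i$ by a heavy edge. Heavy edges do not meet, so we may number the $q_j$ to make $p_1q_1$ and $p_2q_2$ heavy. Their ends have degree $4$, whence
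\[ Ap_i=u+\beta_iq_i+s_i\qquad(i=1,2), \]
where $\beta_i\in\cL_2$ and $s_i$ is a signed vertex other than $\pm u,\pm v,\pm p_i,\pm q_i$. The first equation of (\ref{pq}) becomes
\begin{equation}\label{ss}
s_1+s_2=-(\w+\beta_1)q_1-(\w+\beta_2)q_2.
\end{equation}

Suppose that $s_1+s_2\ne0$. Then (\ref{ss}) forces $s_1=\pm q_2$, $s_2=\pm q_1$ and $\w+\beta_i=\pm1$. As $\beta_i\in\{\pm\w,\pm\wb\}$, this requires $d=-7$ and $\beta_1=\beta_2=\wb$. So $s_1=-q_2$ and $s_2=-q_1$, and $u,q_1,q_2,v,p_1,p_2$ induce $S_6^\dag$.

Suppose finally that $s_1+s_2=0$, so that $\beta_1=\beta_2=-\w$. After switching, $s=s_1=-s_2$ is a seventh vertex. As $q_1$ has degree $4$, there is a signed vertex $t$ with
\[ Aq_1=v-\wb p_1+t,\qquad Aq_2=v-\wb p_2-t, \]
the second formula following from the first by (\ref{pq}). From $A^2p_1=4p_1$ we get
\[ As=4p_1-Au+\w Aq_1=p_1-p_2+\w t. \]
So $\ip{As}{t}$ is not real, and $st$ is a heavy edge. It cannot meet $uv$, $p_1q_1$ or $p_2q_2$, so after switching $t$ is an eighth vertex. The rows found show that $u,v,p_1,q_1,p_2,q_2,s,t$ induce $S_8^*$.
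\end{proof}

\section{The Infinite Families}

\begin{proposition}\label{families}
Let $G$ be a full graph in which two heavy edges meet. Then $d\in\{-2,-7\}$, and $G$ is equivalent to a chain or to one of $T^4_{2m+2}$, $T^{4\prime}_{2m+2}$, $C^{2+}_{2m}$ with $m\ge1$.
\end{proposition}

\begin{proof}
Let the edges meet at $x$. By Lemma \ref{basic}(a), $Ax=\alpha a+\beta b$ for vertices $a,b$ and $\alpha,\beta\in\cL_2$, so $d\in\{-2,-7\}$.

We may assume that $\beta=\pm\alpha$. Otherwise $d=-7$, and after switching and relabelling $Ax=\w a+\wb b$. Write $Aa=\wb x+z$ and $Ab=\w x+z'$. Then $A^2x=4x$ gives $\w z+\wb z'=0$, so
\[ z=(\w+\wb)z=\wb(z-z'). \]
Since $a$ has degree $4$ we have $\|z\|^2=2$, and so $z-z'$ is a signed vertex. Thus row $a$ has two entries $\pm\wb$, and we use $a$ in place of $x$.

By switching and conjugating we now have $Ax=\wb(a_1+b_1)$ for vertices $a_1,b_1$. Suppose inductively that we have distinct vertices $x,a_1,b_1,\dots,a_m,b_m$ such that (\ref{rows}) gives the rows of $x$ and of the $a_i,b_i$ with $i<m$. Call these $2m-1$ vertices \emph{old}.

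The known rows give $A\ell_m=2(a_m+b_m)$. Old vertices have degree $4$, so $A^2\ell_m=4\ell_m$, that is, $A(a_m+b_m)=2\ell_m$. Hence
\[ Aa_m=\ell_m+r_m,\qquad Ab_m=\ell_m-r_m \]
for some vector $r_m$ with coordinates in $R$. Since $A$ is Hermitian, the known rows also show that the part of $Aa_m$ on the old vertices is $\ell_m$, so $r_m$ vanishes on them. The degree of $a_m$ is thus $2+\|r_m\|^2$, and as $G$ is full, $\|r_m\|^2$ is $0$ or $2$. Moreover
\[ \ip{r_m}{a_m+b_m}=\ip{Aa_m}{a_m+b_m}=\ip{a_m}{2\ell_m}=0. \]
So either $r_m=\pm(a_m-b_m)$, or $r_m$ involves only vertices not yet named. After switching at such new vertices, we have one of the following.
\begin{itemize}
\item[(i)] $r_m=0$, and we have a chain.
\item[(ii)] $r_m=\w y$ or $\wb y$ for a new vertex $y$, and we have $T^4_{2m+2}$ or $T^{4\prime}_{2m+2}$.
\item[(iii)] $r_m=\pm(a_m-b_m)$, and with the upper sign we have $C^{2+}_{2m}$. To change the sign, negate $A$ and switch at $a_i,b_i$ for all odd $i$; this alters only the entries with both indices in $\{a_m,b_m\}$.
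\item[(iv)] $r_m=a_{m+1}+b_{m+1}$ for two new vertices, and the induction continues.
\end{itemize}
As $G$ is finite, we eventually reach (i), (ii) or (iii). The vertices named then have no other neighbours (in (ii), $y$ already has degree $4$), so they make up all of $G$.
\end{proof}

\begin{remark}
Taylor also shows that $T^4_{2k}$ and $T^{4\prime}_{2k}$ are inequivalent when $d=-7$. To see this, count the rows with all entries in $\{0,\pm\w\}$, and those with all entries in $\{0,\pm\wb\}$. An equivalence preserves or interchanges the two counts. Both are $1$ for $T^{4\prime}_{2k}$, but the second is $2$ for $T^4_{2k}$.
\end{remark}

\section{Classification and Existence of Maximal Supergraphs}

\begin{proof}[Proof of Theorems \ref{d2}--\ref{contained}]
Let $G$ be a connected cyclotomic $\cL$-graph with a heavy edge. By Proposition \ref{dilation} it lies in a full graph $H$. By Propositions \ref{sporadic} and \ref{families}, $H$ is equivalent to a graph of Lemma \ref{square} or to a chain, and a chain lies in some $T^4_{2k}$. So $G$ lies in a graph $M$ equivalent to one of those in Lemma \ref{square}. This $M$ is maximal with eigenvalues $\pm2$, and if $G$ is maximal then $G=M$. Reading from (\ref{table}) which labels exist for each $d$, and recalling that $T^{4\prime}_{2k}$ is equivalent to $T^4_{2k}$ when $d=-2$, we obtain the four lists.

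Now let $G$ have no heavy edge. By Theorem \ref{McSmThm} it lies in a graph $M$ equivalent to one listed there. The matrix of $M$ has square $4I$, so $M$ has eigenvalues $\pm2$ and, by Lemma \ref{basic}(b), is maximal among $\cL$-graphs too. If $G$ is maximal then $G=M$, which is the case set aside in Theorems \ref{d2}--\ref{d15}.
\end{proof}

\end{document}
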